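\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Im}{\mathrm{Im}\,}
\DeclareMathOperator{\phase}{phase}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}

\title{Alternating projections for Gaussian phase retrieval:\\
a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a vector of $\C^n$ from the moduli of its scalar
products with $m$ independent complex Gaussian vectors. Waldspurger proved that
well-initialized alternating projections solve this problem at a linear rate,
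with probability exponentially close to $1$, once $m/n$ exceeds a constant. We
give a short proof of this theorem. Taylor's formula bounds the error of one
iteration, at all scales at once, by a single Lipschitz function, and an
elementary law of large numbers concludes. The same law of large numbers
justifies the initialization. The only results we import are Bernstein's
inequality and the covering number of the sphere.
\end{abstract}

\section{Introduction}

In \emph{phase retrieval}, one observes the numbers
\begin{equation*}
b_k=|a_k^*x_0|,\qquad k=1,\dots,m,
\end{equation*}
for known vectors $a_k\in\C^n$, and looks for the signal $x_0\in\C^n$.

Alternating projections \citep{gerchberg,fienup} are among the oldest methods
for this task. Guarantees for random $a_k$ came first for other algorithms:
convex relaxations \citep{phaselift}, then gradient methods started from a
spectral estimate \citep{wirtinger,chen_candes}. \citet{netrapalli} analyzed a
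variant of alternating projections that draws new measurements at each step.
For the unmodified method, the following theorem is due to \citet{waldspurger}.

\begin{thm*}[See Corollary \ref{cor:global}]
Let the $a_k$ be independent standard complex Gaussian vectors, and let
$(z_t)_{t\in\N}$ be the iterates of alternating projections, started from the
truncated spectral initialization. For some absolute constants $C_1,C_2,M>0$ and
$\delta\in(0,1)$, if $m\geq Mn$, then
\begin{equation*}
\forall t\geq 1,\qquad \inf_{\phi\in\R}\|e^{i\phi}x_0-z_t\|\leq\delta^t\|x_0\|
\end{equation*}
with probability at least $1-C_1\exp(-C_2m)$.
\end{thm*}

We give a simpler proof of this theorem, and of the uniform local contraction
property behind it. Any $\delta\in(1/\sqrt2,1)$ is allowed.

The closest earlier work is the original proof. It is the one to which the
survey of \citet{chi} refers, and we know of no other for complex measurements.
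It splits the error of an iteration into a linear term and a term containing an
indicator function. The linear term is controlled by three random matrix
estimates. The indicator term requires two union bounds over sets of rows: one
shows that $(a_k^*x_0)_k$ has some mass on every large set, the other that no
vector $(a_k^*h)_k$ has much mass on a small set. The numerical constants must
then combine to less than $1$. The guarantee on the initialization is quoted
from \citet{chen_candes}.

We keep the starting point of that proof: the error is measured before the
second projection, and it contracts because the derivative of the phase only
sees the imaginary part of a perturbation. We need none of the five estimates
above. The Taylor remainder of the phase is at most a multiple of
$\min(|z|,|z|^2)$. Unlike an indicator, this function is Lipschitz, and its
Lipschitz constant is unaffected when we zoom in on the solution. The whole
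error is therefore dominated by one Lipschitz function of two independent
Gaussian variables. Its empirical norm is close to its $L^2$ norm, and the
latter tends to $1/\sqrt2$ by dominated convergence.

Passing to a Lipschitz majorant before using a net is a known device.
\citet{chen_candes}, \citet{rwf} and \citet{hand} use it to smooth indicator
functions in their analyses of gradient methods with real measurements, and
\citet{rwf} also handle small errors by rescaling. In that setting the phase is
a sign, so it is locally constant. For complex measurements, local analyses
exist for a smoothed cost function \citep{gao} and for the Kaczmarz method
\citep{zhang_yu,huang_wang}. Our law of large numbers is proved by the usual net
argument for singular values \citep{vershynin}. What we add is the choice of the
majorant, and the observation that this one lemma then yields the entire theorem.

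Section \ref{s:setup} describes the model and the algorithm. Section
\ref{s:main} proves local, then global, convergence. Appendix \ref{s:lemma}
proves the law of large numbers. Random initialization, the subject of a
conjecture of \citet{waldspurger}, is not considered here; see \citet{zhang} for
a partial result.

\subsection{Notations}

We set $\phase(z)=z/|z|$ for $z\in\C\setminus\{0\}$, and $\phase(0)=1$. The set
of all $u\in\C$ with $|u|=1$ and $z=|z|u$ is written $E_{\phase}(z)$; it reduces
to $\{\phase(z)\}$ unless $z=0$. The modulus, the phase and the product $\odot$
act on vectors entry by entry. A matrix $A$ has operator norm $\|A\|$ and
pseudo-inverse $A^\dag$.

We say that a property holds \emph{with high probability} if there are
$C_1,C_2,M>0$, independent of $m$, $n$ and $x_0$, such that its probability is
at least
\begin{equation*}
1-C_1\exp(-C_2m)\qquad\text{whenever }m\geq Mn.
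\end{equation*}
A fixed number of such properties also hold simultaneously with high
probability.

\section{Problem setup}\label{s:setup}

\subsection{Measurement model}

The signal $x_0\in\C^n$ is fixed. The matrix $A\in\C^{m\times n}$ has rows
$a_1^*,\dots,a_m^*$, and $b=|Ax_0|$. The entries of $A$ are independent standard
complex Gaussians: their real and imaginary parts are independent, with law
$\mathcal N(0,1/2)$. For a unit vector $h$, the variable $a_k^*h$ is again a
standard complex Gaussian, and $|a_k^*h|^2$ is exponential with mean $1$.
Orthogonal vectors give independent variables.

Since $b$ carries no information on the global phase, we measure errors by
\begin{equation*}
d(x)=\inf_{\phi\in\R}\|e^{i\phi}x_0-x\|.
\end{equation*}

\subsection{The algorithm}

One iteration projects $Ax$ onto $\{y\in\C^m:|y|=b\}$, then onto the range of
$A$. In terms of $x$, this is the map
\begin{equation*}
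T(x)=A^\dag\bigl(b\odot\phase(Ax)\bigr).
\end{equation*}
The truncated spectral initialization \citep{chen_candes} takes for $z_0$ a unit
eigenvector, associated with the largest eigenvalue, of
\begin{equation*}
Y=\frac1m\sum_{k=1}^m b_k^2\,1_{b_k^2\leq 9\|b\|^2/m}\,a_ka_k^*.
\end{equation*}
The iterates are $z_t=T(z_{t-1})$ for $t\geq1$.

All our statements are trivial for $x_0=0$. For $c>0$, we have $T(cx)=T(x)$, and
replacing $x_0$ by $cx_0$ multiplies $T$ by $c$ and $Y$ by $c^2$. In the proofs,
we can therefore assume that $\|x_0\|=1$.

\section{Convergence from a good initialization}\label{s:main}

\subsection{Local convergence}

We first show that $T$ contracts the distance to the solution on a neighborhood
of constant radius. This is Theorem 3.1 of \citet{waldspurger}.

\begin{thm}\label{thm:local}
For every $\delta\in(1/\sqrt2,1)$, there is $\epsilon\in(0,1/2]$ such that, with
high probability, all $x\in\C^n$ with $d(x)\leq\epsilon\|x_0\|$ satisfy
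\begin{equation*}
d(T(x))\leq\delta\,d(x).
\end{equation*}
\end{thm}

Our only probabilistic tool is the next lemma, proved in Appendix \ref{s:lemma}.

\begin{lem}\label{lem:lln}
Fix $K,\eta>0$. Let $f:\C^2\to\R^+$ be a measurable function such that, for all
$s$, $f(s,0)=0$ and $f(s,\cdot)$ is $K$-Lipschitz. Set
\begin{equation*}
N_f(h)=\Bigl(\frac1m\sum_{k=1}^m f(a_k^*x_0,a_k^*h)^2\Bigr)^{1/2},\qquad
\sigma_f(h)=\bigl(\E f(a_1^*x_0,a_1^*h)^2\bigr)^{1/2}.
\end{equation*}
With high probability, $|N_f(h)-\sigma_f(h)|\leq\eta$ for all unit vectors
$h\in\C^n$.
\end{lem}

The choice $f(s,w)=|w|$ shows that, with high probability,
\begin{equation}\label{eq:isometry}
\forall h\in\C^n,\qquad
(1-\eta)\sqrt m\,\|h\|\leq\|Ah\|\leq(1+\eta)\sqrt m\,\|h\|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local}]
There is an absolute constant $C$ such that
\begin{equation}\label{eq:taylor}
\forall z\in\C,\ \forall u\in E_{\phase}(1+z),\qquad
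|u-1|\leq|\Im z|+C\min(|z|,|z|^2).
\end{equation}
On the disk $|z|\leq1/2$, this is Taylor's formula for the smooth map
$z\mapsto\phase(1+z)$, whose differential at $0$ is $z\mapsto i\,\Im z$. Outside
the disk, it holds for any $C\geq8$, because $|u-1|\leq2$.

For $\epsilon\in(0,1/2]$, define $f_\epsilon(0,w)=0$ and, if $s\neq0$,
\begin{equation*}
f_\epsilon(s,w)=\bigl|\Im\bigl(w\,\overline{\phase(s)}\bigr)\bigr|
+C\min\Bigl(|w|,\frac{2\epsilon|w|^2}{|s|}\Bigr).
\end{equation*}
This function is $(1+2C)$-Lipschitz in $w$, because $t\mapsto\min(t,ct^2)$ is
$2$-Lipschitz on $\R^+$ for every $c>0$. Let $\kappa_\epsilon$ be the $L^2$ norm
of $f_\epsilon(s,w)$ when $s,w$ are independent standard complex Gaussians. Thus
$\sigma_{f_\epsilon}(h)=\kappa_\epsilon$ for every unit vector $h\perp x_0$.

As $\epsilon\to0$, the second term of $f_\epsilon$ goes to $0$ and is dominated
by $C|w|$. The first is the modulus of an $\mathcal N(0,1/2)$ variable. Hence
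$\kappa_\epsilon\to1/\sqrt2$, and we can fix $\epsilon$, depending on $\delta$
only, such that
\begin{equation}\label{eq:choice}
\frac{\kappa_\epsilon+\epsilon}{(1-\epsilon)^2}\leq\delta.
\end{equation}
We apply \eqref{eq:isometry} and Lemma \ref{lem:lln} with $\eta=\epsilon$. With
high probability, $A^\dag A=I$,
\begin{equation}\label{eq:event}
\|A^\dag\|\leq\frac1{(1-\epsilon)\sqrt m},\quad\text{and}\quad
N_{f_\epsilon}(h)\leq\kappa_\epsilon+\epsilon\ \text{ for all unit }h\perp x_0.
\end{equation}

On this event, take any $x$ with $d(x)\leq\epsilon$. Set $\lambda=x_0^*x$ and
$\omega=\phase(\lambda)$; note that $|\lambda|\geq1-\epsilon$. If
$x=\lambda x_0$, then $T(x)=\omega x_0$ and we are done. Otherwise,
\begin{equation*}
x=\lambda(x_0+rh),\qquad\text{with }r>0,\ \|h\|=1,\ h\perp x_0.
\end{equation*}
As $|\lambda|r\leq d(x)$, we have $r\leq d(x)/(1-\epsilon)\leq2\epsilon$.

Fix $k$, and write $s=a_k^*x_0$ and $w=a_k^*h$. If $s\neq0$, then
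$a_k^*x=\lambda s(1+rw/s)$, so $b_k\phase(a_k^*x)=\omega su$ for some
$u\in E_{\phase}(1+rw/s)$. Inequality \eqref{eq:taylor} and $r\leq2\epsilon$
give
\begin{equation*}
|b_k\phase(a_k^*x)-\omega s|=|s|\,|u-1|\leq r f_\epsilon(s,w).
\end{equation*}
If $s=0$, the left-hand side vanishes and the bound still holds. Summing the
squares over $k$, then using \eqref{eq:event} and \eqref{eq:choice}, we obtain
\begin{align*}
d(T(x))&\leq\bigl\|A^\dag\bigl(b\odot\phase(Ax)-\omega Ax_0\bigr)\bigr\|\\
&\leq\|A^\dag\|\sqrt m\;r\,N_{f_\epsilon}(h)
\leq\frac{\kappa_\epsilon+\epsilon}{(1-\epsilon)^2}\,d(x)
\leq\delta\,d(x).\qedhere
\end{align*}
\end{proof}

\subsection{Global convergence}

It remains to see that the initialization falls in this neighborhood.
\citet{waldspurger} quotes this fact from \citet[Proposition 3]{chen_candes},
where it is stated for real signals. For completeness, we derive the complex
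version from Lemma \ref{lem:lln}. As Chen and Cand\`es do, we enclose the random
threshold between two deterministic ones.

\begin{thm}\label{thm:init}
For every $\epsilon>0$, with high probability,
$d(\|x_0\|z_0)\leq\epsilon\|x_0\|$.
\end{thm}

\begin{proof}
The function $g_\tau(s,w)=|s|\,1_{|s|\leq\tau}\,|w|$ is $\tau$-Lipschitz in $w$
and nondecreasing in $\tau$. We have $h^*Yh=N_{g_{\hat\tau}}(h)^2$, where
$\hat\tau=3\|Ax_0\|/\sqrt m$.

For a unit vector $h$, the variable $a_1^*h$ is the sum of
$(x_0^*h)\,a_1^*x_0$ and a centered variable of variance $1-|x_0^*h|^2$,
independent of $a_1^*x_0$. Therefore
\begin{equation}\label{eq:mean}
\sigma_{g_\tau}(h)^2=|x_0^*h|^2\int_0^{\tau^2}t^2e^{-t}\,dt
+\bigl(1-|x_0^*h|^2\bigr)\int_0^{\tau^2}te^{-t}\,dt.
\end{equation}
Let $\eta=\epsilon^2/16$. Choose $\tau_-<3<\tau_+$ so close to $3$ that both
integrals vary by at most $\eta$ for $\tau\in[\tau_-,\tau_+]$. With high
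probability, $\hat\tau\in[\tau_-,\tau_+]$, by \eqref{eq:isometry}. With high
probability too, $|N_{g_{\tau_\pm}}^2-\sigma_{g_{\tau_\pm}}^2|\leq\eta$ on the
unit sphere, by Lemma \ref{lem:lln} and the bound $\sigma_{g_\tau}^2\leq2$.
Monotonicity in $\tau$ then yields
\begin{equation*}
|h^*Yh-\sigma_{g_3}(h)^2|\leq2\eta\qquad\text{for all unit }h.
\end{equation*}
Since $z_0^*Yz_0\geq x_0^*Yx_0$, it follows from \eqref{eq:mean} that
\begin{equation*}
4\eta\geq\sigma_{g_3}(x_0)^2-\sigma_{g_3}(z_0)^2
=\bigl(1-|x_0^*z_0|^2\bigr)\int_0^9(t^2-t)e^{-t}\,dt.
\end{equation*}
The last integral equals $1-91e^{-9}>1/2$. So
$d(z_0)^2=2(1-|x_0^*z_0|)\leq16\eta=\epsilon^2$.
\end{proof}

The two theorems combine into the main result.

\begin{cor}\label{cor:global}
For every $\delta\in(1/\sqrt2,1)$, there are $C_1,C_2,M>0$, depending on $\delta$
only, such that, if $m\geq Mn$, then
\begin{equation*}
\forall t\geq1,\qquad\inf_{\phi\in\R}\|e^{i\phi}x_0-z_t\|\leq\delta^t\|x_0\|
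\end{equation*}
with probability at least $1-C_1\exp(-C_2m)$.
\end{cor}

\begin{proof}
Take $\epsilon$ from Theorem \ref{thm:local}. With high probability, the
conclusions of Theorems \ref{thm:local} and \ref{thm:init} both hold. Then
$d(z_0)\leq\epsilon$ and, by induction, $d(z_t)\leq\delta^t\epsilon$ for all $t$.
\end{proof}

Because Theorem \ref{thm:local} is uniform in $x$, any other initialization can
be used, however it depends on $A$, as long as $d(cz_0)\leq\epsilon\|x_0\|$ for
some $c>0$.

\appendix

\section{Proof of Lemma \ref{lem:lln}}\label{s:lemma}

\begin{lem*}[Lemma \ref{lem:lln}]
Fix $K,\eta>0$. Let $f:\C^2\to\R^+$ be a measurable function such that, for all
$s$, $f(s,0)=0$ and $f(s,\cdot)$ is $K$-Lipschitz. With high probability,
$|N_f-\sigma_f|\leq\eta$ on the unit sphere of $\C^n$.
\end{lem*}

We use two textbook facts, valid for any $\theta>0$.
\begin{enumerate}
\item The unit sphere of $\C^n$ has a $\theta$-net with at most
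$(1+2/\theta)^{2n}$ elements, that is, a subset of this size which comes within
distance $\theta$ of every unit vector \citep[Lemma 5.2]{vershynin}.
\item (Bernstein's inequality.) If $X_1,\dots,X_m$ are i.i.d.\ real variables
with $P(|X_1|>t)\leq e^{-t/K^2}$ for all $t>0$, then
\begin{equation*}
P\Bigl(\Bigl|\frac1m\sum_{k=1}^mX_k-\E X_1\Bigr|>\theta^2\Bigr)\leq2e^{-cm},
\end{equation*}
where $c>0$ depends only on $K$ and $\theta$
\citep[Corollary 5.17 and Remark 5.18]{vershynin}.
\end{enumerate}

\begin{proof}
Let $\theta=\min\bigl(1/3,\eta/(1+3K)\bigr)$, and take a $\theta$-net as above.
For $p$ in the net, Bernstein's inequality applies to
$X_k=f(a_k^*x_0,a_k^*p)^2\leq K^2|a_k^*p|^2$. Since
$|N_f-\sigma_f|^2\leq|N_f^2-\sigma_f^2|$, we get
\begin{equation}\label{eq:net}
|N_f(p)-\sigma_f(p)|\leq\theta\qquad\text{for all $p$ in the net},
\end{equation}
except with probability at most $2(1+2/\theta)^{2n}e^{-cm}$. This is at most
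$2e^{-cm/2}$ when $m/n$ is large enough, so \eqref{eq:net} holds with high
probability.

With high probability, \eqref{eq:net} also holds for the function
$(s,w)\mapsto|w|$, so that $\|Ap\|\leq(1+\theta)\sqrt m$ on the net. Then
$\|A\|\leq(1+\theta)\sqrt m+\theta\|A\|$, whence $\|A\|\leq2\sqrt m$. By the
triangle inequality in $\R^m$ and in $L^2$,
\begin{align*}
|N_f(h)-N_f(p)|&\leq K\|A(h-p)\|/\sqrt m\leq2K\|h-p\|,\\
|\sigma_f(h)-\sigma_f(p)|&\leq K\bigl(\E|a_1^*(h-p)|^2\bigr)^{1/2}=K\|h-p\|.
\end{align*}
Given a unit vector $h$, we pick $p$ in the net with $\|h-p\|\leq\theta$, and
conclude from \eqref{eq:net} that
$|N_f(h)-\sigma_f(h)|\leq(1+3K)\theta\leq\eta$.
\end{proof}

\end{document}
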